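# A short proof of the three tensors theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a monoidal product $\otimes$ distribute over a second one, $\odot$. The three tensors theorem of Szawiel and Zawadowski says that the free $\odot$-monoid $W$ on the $\otimes$-unit has a unique compatible $\otimes$-monoid structure, the *web monoid*. We give a short, self-contained proof of this theorem and its fibered version, under slightly weaker hypotheses. We first show that $W\otimes Y$ is the free $\odot$-monoid on $Y$. The new multiplication is then the homomorphism $W\otimes W\to W$ extending the identity, and each of its laws takes one line to check.

## 1. Statement and background

Let $\mathcal C$ have two monoidal structures $(\odot,J)$ and $(\otimes,I)$. We write the constraints of $\otimes$ as
$$\alpha:A\otimes(B\otimes C)\to(A\otimes B)\otimes C,\qquad \lambda:I\otimes A\to A,\qquad \rho:A\to A\otimes I .$$
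An object's name also denotes its identity arrow. Following [SZ], we say that $\otimes$ *distributes over* $\odot$ if:

* **(D1)** Each functor $-\otimes Y$ is given a strong $\odot$-monoidal structure
$$\varphi:(A\otimes Y)\odot(B\otimes Y)\xrightarrow{\ \cong\ }(A\odot B)\otimes Y,\qquad \psi:J\xrightarrow{\ \cong\ }J\otimes Y .$$
* **(D2)** The natural transformations $-\otimes f$ (for every arrow $f$), $\alpha_{-,Y,Z}$ and $\rho$ are $\odot$-monoidal.

Call a functor *good* if it preserves binary coproducts and colimits of $\omega$-chains. We assume:

* **(H)** $\mathcal C$ has binary coproducts and colimits of $\omega$-chains. For every $Y$, the functors $-\odot Y$ and $-\otimes Y$ are good, and $Y\odot-$ preserves colimits of $\omega$-chains.

**Theorem A (three tensors theorem).** *Assume (D1), (D2) and (H). The free $\odot$-monoid $(W,\mu,e)$ on $I$ exists; let $\eta:I\to W$ be its universal arrow. There is a unique $\nu:W\otimes W\to W$ that has $\eta$ as a two-sided unit and satisfies*
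$$\nu\circ(\mu\otimes W)\circ\varphi=\mu\circ(\nu\odot\nu).\tag{M}$$
*This $\nu$ is associative, so $(W,\nu,\eta)$ is a $\otimes$-monoid.*

Equation (M) is the "main diagram" of [SZ]. The fibered version is Theorem B in §5.

### Previous proofs

The theorem is due to Szawiel and Zawadowski [SZ]. They assume finite coproducts and all filtered colimits. They require both products to preserve binary coproducts in the left variable and filtered colimits in both variables. These assumptions imply (H).

Their proof starts from the explicit free monoid $W=\operatorname{colim}W_n$ of [BJT]. It constructs "unique readability" sections $W_n\to W_1\odot W_{n-1}$, proves a coherence lemma for them, and defines maps $\nu_n:W_n\otimes W\to W$ by recursion. Separate inductions then establish compatibility of the $\nu_n$, the right unit law, (M), a factorization $W_n\otimes W_m\to W_{nm}$, associativity, and naturality over the base.

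The simplest later treatment I know is that of Fiore and Saville [FS]. They obtain the web monoid, as an initial near-semiring, from a general theory. In outline, one develops parametrised initial algebras and list objects, makes the $\odot$-list monad $T$ into a strong monad for $\otimes$, and applies their results on list objects and monoids with $T$-algebraic structure.

### What is new

The contribution is the proof. By (D1) and (D2), the monoidal category $(\mathcal C,\otimes)$ already acts on the category of $\odot$-monoids. We show that the theorem follows from a single *property* of this action: $W\otimes Y$ is free on $Y$.

So there is no strength to construct, there are no strong monad axioms to verify, and no theory of $T$-lists is needed. The sections, the maps $\nu_n$ and the inductions of [SZ] also disappear. The whole argument contains one recursion (Lemma 2) and three one-line calculations for the monoid laws and homomorphisms (Lemma 1). The same two lemmas also construct the free monoid, so we assume nothing beyond the basic facts on monoidal categories and functors.

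The ingredients are classical. Lemma 1 is the usual endomorphism-monoid argument, and versions of it underlie [K, §23], [FPT] and [FS]. Lemma 2 is Adámek's chain [A], in the style of the generalised folds of [BP]. The existence of free monoids by this chain is well known [K, BJT, FS]. That the "operad for operads" represents a free monoid monad is the viewpoint of [BD, KJBM]. Szawiel and Zawadowski themselves note the analogous freeness for a particular action [SZ, §5], but use it only after the theorem, to compare constructions. Here it proves the theorem.

## 2. A basis gives a monoid

Let $(\mathcal C,\bullet,E)$ be any monoidal category, with constraints written as above. We will take first $\bullet=\odot$ and then $\bullet=\otimes$.

Let $\mathcal A$ be a category with a faithful functor to $\mathcal C$. We regard its objects as objects of $\mathcal C$ with extra structure, and call its arrows *$\mathcal A$-maps*. Say that $\mathcal A$ is *stable* if the right action of $\mathcal C$ on itself is lifted to $\mathcal A$. This means:

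* $A\bullet Y$ is given an $\mathcal A$-structure for all $A\in\mathcal A$ and $Y\in\mathcal C$;
* $g\bullet f$ is an $\mathcal A$-map whenever $g$ is;
* $\alpha_{A,Y,Z}$ and $\rho_A$ are isomorphisms in $\mathcal A$ whenever $A\in\mathcal A$.

A *compatible monoid* is a $\bullet$-monoid $(A,n,q)$ with $A\in\mathcal A$ whose multiplication $n:A\bullet A\to A$ is an $\mathcal A$-map.

For $P\in\mathcal A$ and an arrow $p:E\to P$ of $\mathcal C$, put
$$p_Y=(p\bullet Y)\lambda^{-1}:Y\to P\bullet Y .$$
Call $p$ a *basis* of $P$ if each $p_Y$ exhibits $P\bullet Y$ as free on $Y$. That is, restriction along $p_Y$ is a bijection $\mathcal A(P\bullet Y,A)\to\mathcal C(Y,A)$ for all $Y\in\mathcal C$ and $A\in\mathcal A$.

**Lemma 1.** *Let $\mathcal A$ be stable and let $p$ be a basis of $P$.*

*(a) There is a unique $\mathcal A$-map $m:P\bullet P\to P$ satisfying the left unit law $m\,p_P=1$, and $(P,m,p)$ is a monoid.*

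*(b) For each compatible monoid $(A,n,q)$ there is a unique $\mathcal A$-map $g:P\to A$ with $gp=q$, and it is a monoid homomorphism.*

*Proof.* Naturality and coherence give
$$p_E=\rho\,p,\qquad \alpha\,p_{Y\bullet Z}=p_Y\bullet Z,\qquad (P\bullet f)\,p_Y=p_Z\,f\quad\text{for } f:Y\to Z .$$
Freeness with $Y=P$ gives a unique $m$, and freeness with $Y=E$ gives a unique $g$. It remains to prove
$$m(P\bullet p)=\rho^{-1},\qquad m(m\bullet P)\alpha=m(P\bullet m),\qquad n(g\bullet g)=gm .$$
Each equation compares two $\mathcal A$-maps out of some $P\bullet Y$, so it suffices to restrict along $p_Y$:
$$\begin{aligned}
m(P\bullet p)\,p_E&=m\,p_P\,p=p=\rho^{-1}p_E,\\
m(m\bullet P)\alpha\,p_{P\bullet P}&=m\big((m\,p_P)\bullet P\big)=m=m\,p_P\,m=m(P\bullet m)\,p_{P\bullet P},\\
n(g\bullet g)\,p_P&=n(q\bullet g)\lambda^{-1}=g=gm\,p_P .\qquad\square
\end{aligned}$$

## 3. Good monoidal functors preserve free monoids

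In this section we assume (H), but $\otimes$ plays no part.

**Lemma 2.** *Let $T:\mathcal C\to\mathcal C$ preserve colimits of $\omega$-chains. There are an object $L$ and arrows $e:J\to L$ and $c:TL\to L$ with the following property. Let $K,S:\mathcal C\to\mathcal C$ be functors, with $K$ good, and let $\theta:SK\to KT$ be a natural isomorphism. Then for all $y:KJ\to A$ and $a:SA\to A$ there is a unique $h:KL\to A$ with*
$$h\circ Ke=y,\qquad h\circ Kc=a\circ Sh\circ\theta^{-1}.\tag{1}$$

*Proof.* Put $L_0=J$ and $L_{n+1}=J+TL_n$. Let $e_n:J\to L_n$ and $c_n:TL_n\to L_{n+1}$ be the injections, with $e_0=1$. Define $i_n:L_n\to L_{n+1}$ by $i_0=e_1$ and $i_{n+1}=J+Ti_n$. Thus
$$i_n\,e_n=e_{n+1},\qquad i_{n+1}\,c_n=c_{n+1}\circ Ti_n.\tag{2}$$
Let $L$ be the colimit of this chain, with legs $l_n$. Put $e=l_0=l_ne_n$, and define $c$ by $c\circ Tl_n=l_{n+1}c_n$.

Both $K$ and $KT$ preserve this colimit. So arrows $h:KL\to A$ correspond to cocones $h_n:KL_n\to A$, and (1) becomes
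$$h_n\circ Ke_n=y,\qquad h_{n+1}\circ Kc_n=a\circ Sh_n\circ\theta^{-1}\qquad(n\ge0).\tag{3}$$
Since $Ke_0=1$ and $Ke_{n+1},Kc_n$ are the injections of a coproduct, exactly one family $(h_n)$ satisfies (3), by recursion. By (2) and naturality of $\theta$, the family $(h_{n+1}\circ Ki_n)$ also satisfies (3). Hence $h_{n+1}\circ Ki_n=h_n$, so the solution is a cocone. $\square$

Recall that a monoidal functor $(R,\varphi,\psi)$ sends a monoid $(M,\mu,e)$ to the monoid $(RM,\ R\mu\circ\varphi,\ Re\circ\psi)$, and sends homomorphisms to homomorphisms. The component of a monoidal natural transformation at a monoid is a homomorphism.

**Proposition 3.** *Every object $X$ has a free $\odot$-monoid $\eta:X\to L$. If $R:\mathcal C\to\mathcal C$ is good and strong $\odot$-monoidal, then $R\eta:RX\to RL$ exhibits $RL$ as the free $\odot$-monoid on $RX$.*

*Proof.* We suppress the constraints of $\odot$. For an object $Z$, a *$Z$-algebra* is an object $A$ with an arrow $a:Z\odot A\to A$, its *action*, subject to no axioms. Algebra maps are arrows commuting with the actions. The category of $Z$-algebras is stable for $\odot$, where $A\odot Y$ has the action $a\odot Y$.

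An arrow $f:Z\to M$ into a monoid induces the action $\mu(f\odot M)$. By associativity, $M$ is then a compatible monoid. Given a second such arrow $f':Z\to M'$,
$$\text{a homomorphism }g:M\to M'\text{ is an algebra map}\iff gf=f'.\tag{4}$$
Indeed, the left side says that $\mu'(gf\odot g)=\mu'(f'\odot g)$. This follows from $gf=f'$, and gives it back on inserting the unit of $M$.

Take $(L,e,c)$ from Lemma 2 with $T=X\odot-$. For any $R$ as in the statement and any $Y$, apply that lemma with
$$K=R(-)\odot Y,\qquad S=RX\odot-,\qquad\theta=\varphi_{X,-}\odot Y .$$
Since $\psi\odot Y:Y\to KJ$ is invertible, its conclusion says exactly that
$$Re\circ\psi\ \text{ is a basis of the $RX$-algebra }(RL,\ Rc\circ\varphi).\tag{5}$$

First take $R=\mathrm{Id}$. Lemma 1(a) gives a monoid $(L,\mu,e)$ in which $\mu$ is an algebra map. Put $\eta=c(X\odot e)$. Then
$$\mu(\eta\odot L)=\mu(c\odot L)(X\odot e\odot L)=c(X\odot\mu)(X\odot e\odot L)=c .$$

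Now take any $R$, including the identity. On the monoid $RL$, the arrow $R\eta$ induces the action
$$R\mu\circ\varphi\circ(R\eta\odot RL)=R\big(\mu(\eta\odot L)\big)\circ\varphi=Rc\circ\varphi .$$
So $RL$ is a compatible monoid whose unit is the basis (5). Its multiplication is therefore the map $m$ of Lemma 1(a).

Let $f:RX\to M$ be an arrow into a monoid. By Lemma 1(b), there is exactly one unit-preserving algebra map $RL\to M$, and it is a homomorphism. By (4), there is therefore exactly one homomorphism $g:RL\to M$ with $g\circ R\eta=f$. $\square$

## 4. Proof of Theorem A

Let $\mathcal A$ be the category of $\odot$-monoids. By (D1), if $M$ is a $\odot$-monoid then so is $M\otimes Y$, with multiplication $(\mu\otimes Y)\varphi$, and $g\otimes Y$ is a homomorphism whenever $g$ is. By (D2), the arrows $M\otimes f$, $\alpha_{M,Y,Z}$ and $\rho_M$ are homomorphisms. So $\mathcal A$ is stable for $\otimes$.

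Apply Proposition 3 with $X=I$ and $R=-\otimes Y$. It shows that $W$ exists and that $\eta\otimes Y$ exhibits $W\otimes Y$ as free on $I\otimes Y\cong Y$. In other words, $\eta$ is a basis of $W$.

*Existence.* Lemma 1(a) gives a $\otimes$-monoid $(W,\nu,\eta)$ in which $\nu:W\otimes W\to W$ is a homomorphism of $\odot$-monoids. Equation (M) says precisely that $\nu$ preserves the $\odot$-multiplication.

*Uniqueness.* Let $\nu'$ satisfy (M) and the two unit laws. The arrow $r=(W\otimes\eta)\rho:W\to W\otimes W$ is a homomorphism of $\odot$-monoids, so the $\odot$-unit of $W\otimes W$ is $re$. The right unit law says that $\nu'r=1$, so $\nu're=e$. Together with (M), this makes $\nu'$ a homomorphism. It satisfies the left unit law, so $\nu'=\nu$ by Lemma 1(a). $\square$

## 5. The fibered version

Let $\mathcal E\to\mathcal B$ be a fibration with two monoidal structures and a distributivity, in the sense of [SZ]. Thus
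$$\odot,\otimes:\mathcal E\times_{\mathcal B}\mathcal E\to\mathcal E\qquad\text{and}\qquad J,I:\mathcal B\to\mathcal E$$
are functors over $\mathcal B$, which need not preserve cartesian arrows. The constraints, $\varphi$ and $\psi$ are vertical isomorphisms, natural over all arrows of $\mathcal B$. Each fiber satisfies (D1) and (D2).

A *homomorphism over* $u:O\to O'$ between $\odot$-monoids is an arrow $h$ over $u$ with $h\mu=\mu'(h\odot h)$ and $he=e'J(u)$.

**Theorem B.** *Suppose each fiber satisfies (H). Then the fiberwise free $\odot$-monoids form a left adjoint $F$, over $\mathcal B$, to the forgetful functor. The functor $F\circ I$ has a unique $\otimes$-monoid structure with unit $\eta$ that satisfies (M).*

*Proof.* We first check that a free monoid in the fiber over $O$ is also free with respect to homomorphisms over any $u:O\to O'$.

Let $(N,\mu,e)$ be a $\odot$-monoid over $O'$, and let $k:\bar N\to N$ be cartesian over $u$. Composition with $k$ is a bijection from vertical arrows into $\bar N$ to arrows over $u$ into $N$. Define vertical arrows $\bar\mu$ and $\bar e$ by $k\bar\mu=\mu(k\odot k)$ and $k\bar e=eJ(u)$. By the bijection, the monoid laws for $N$ imply those for $\bar N$, and a vertical arrow $h$ from a monoid to $\bar N$ is a homomorphism exactly when $kh$ is. This proves the claim, and hence the adjunction.

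Theorem A gives a unique $\nu$ in each fiber, so only naturality remains. Write $W,\eta,\nu$ for the data over $O$, use primes over $O'$, and put $w=F(I(u)):W\to W'$. This is a homomorphism over $u$ with $w\eta=\eta'I(u)$. By naturality of $\varphi$ and $\psi$, the arrow $w\otimes w$ is also a homomorphism over $u$. Thus $\nu'(w\otimes w)$ and $w\nu$ are homomorphisms over $u$ out of the free monoid $W\otimes W$. They agree on generators:
$$\nu'(w\otimes w)(\eta\otimes W)=\nu'(\eta'\otimes W')(I(u)\otimes w)=\lambda\,(I(u)\otimes w)=w\lambda=w\nu(\eta\otimes W).$$
Hence they are equal. $\square$

## 6. Remarks

The proofs above do not depend on these remarks.

**Initiality.** Let $A$ be both a $\odot$-monoid and a $\otimes$-monoid, and suppose its multiplication $A\otimes A\to A$ is a $\odot$-homomorphism. By Lemma 1(b), exactly one arrow $W\to A$ preserves both structures. This recovers the description of $W$ as the initial near-semiring [FS].

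**The left-unital variant.** It is noted in [SZ] that the theorem holds without the right unit axiom for the monoidal functors $R=-\otimes Y$. Our proof covers this variant, because that axiom is automatic when $\varphi$ and $\psi$ are invertible. Suppress the constraints of $\odot$ and put $t=\varphi_{A,J}(RA\odot\psi):RA\to RA$. The associativity axiom at $(A,J,J)$ and the left unit axiom give $\varphi_{A,J}(t\odot RJ)=\varphi_{A,J}$. So $t\odot RJ=1$, and $t=1$ because $RJ\cong J$.

**Continuity cannot be dropped.** We did not use an initial object, or any continuity of $Y\otimes-$. However, the theorem fails if $-\otimes Y$ is not required to preserve colimits of $\omega$-chains.

In the semiring $\mathbb N[x]$, identify all polynomials of degree $1$ to an element $a$, and all those of higher degree to an element $b$. Order the quotient by $0<1<2<\dots<a<b$, and take $\odot$ to be addition and $\otimes$ to be multiplication. This poset satisfies (D1), (D2) and all of (H), except that $-\otimes a$ does not preserve $\sup\mathbb N=a$. The free $\odot$-monoid on $1$ is $a$. Since $a\otimes a=b$, there is no arrow $a\otimes a\to a$.
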